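\documentclass[twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{Optimal Quantum Switchboards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A quantum switchboard gives approximate clones of an unknown state to $N$
receivers and can later route the state to any one of them. For qubits we
find the complete trade-off between the $N$ clone fidelities and the error
of routing by classical communication. With optimal clones, the best
entanglement fidelity of routing is exactly $(N^2+1)/(N^2+N)$, and perfect
routing costs exactly $\lfloor N/2\rfloor$ transmitted qubits. We also give
extensions to qudits.
\end{abstract}
\maketitle

Different ways of distributing a quantum state call for different entangled
resources. A Bell pair teleports it to a receiver fixed in advance
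\cite{bennett}. A GHZ state allows the receiver to be chosen later, but
meanwhile nobody holds a copy of better than classical quality \cite{ghz}.
A telecloning state gives every receiver an optimal clone at once
\cite{telecloning}.

The four-qubit switchboard of Kaszlikowski, Kwek, Lai and Vedral
\cite{switch} combines the last two functions. Two receivers obtain optimal
clones. Either can then obtain the original, provided that a helper sends a
qubit to the other, who makes a Bell measurement. This way of undoing the
$1\to2$ cloner was found by Bru\ss, Calsamiglia and L\"utkenhaus
\cite{bruss}, who also gave a scheme without quantum communication that
succeeds with probability $1/3$. For $N$ clones one can make $N-1$ Bell
measurements, each on a clone and an ancilla. This underlies the reversal of
Gaussian cloning \cite{filip} and remote information concentration
\cite{ric,wang}, and in a switchboard it takes $N-1$ transmissions. Upper
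bounds on the entanglement cost of decoding general codes over a network are
given in Ref.~\cite{yamasaki}. The attainable clone fidelities alone, with
no routing required, are completely known \cite{kay,nechita}.

How much quantum communication does a switchboard need, and how well can it
work with none? The second question calls for an optimization over all
shared states and all multiparty protocols of local operations and classical
communication (LOCC). For qubits we answer both questions exactly, for every
$N$. To our knowledge neither optimum was known. We describe the results
first and prove them afterwards.

Alice has an unknown qudit of dimension $d$. By a switchboard we mean any
channel that turns it into one qudit for each of the receivers $1,\dots,N$
and a register $D$, of any finite size, for a helper, Dick. As in
Ref.~\cite{switch}, the parties share no further entanglement. Let
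$\ket\Omega=d^{-1/2}\sum_b\ket{bb}$, and let $\ket\Psi$ be the state
obtained by feeding half of $\ket\Omega$ into the channel. The other half is
called $A$. We may take $\ket\Psi$ to be pure, by giving Dick the purifying
system. The quality of clone $l$ is
\begin{equation}
f_l=\bra\Psi\Omega_l\ket\Psi ,
\end{equation}
where $\Omega_l$ projects $A$ and qudit $l$ onto $\ket\Omega$. The
corresponding average state fidelity is $(df_l+1)/(d+1)$ \cite{horodecki},
and the classical limit is $f_l=1/d$.

Later Alice names a destination $j\in\{1,\dots,N,D\}$. The receivers and
Dick then run a deterministic protocol that leaves an output qudit at $j$.
The routing error $\epsilon_j$ is one minus the overlap of the state of $A$
and this output with $\ket\Omega$. Unless stated otherwise, the protocol is
LOCC.

Our first result is the trade-off between cloning and routing. Suppose that
we demand $f_l\ge g_l$ for given $g_1,\dots,g_N\in[0,1]$. Put
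\begin{equation}
y_l(s)=\frac{\max\{\sqrt{dg_l}-s,\,0\}}{\sqrt{d-1}},
\end{equation}
and let $t$ be the largest $s\in[0,1]$ for which
\begin{equation}
s^2+\sum_{l=1}^N y_l(s)^2\le1 . \label{feasible}
\end{equation}
The demand can be met exactly when such an $s$ exists; this much restates
the known cloning region \cite{kay,nechita}. Write $y_l=y_l(t)$. By
maximality, $t^2+\sum_ly_l^2=1$.

\emph{(i) Every switchboard with $f_l\ge g_l$ for all $l$ obeys
\begin{equation}
\epsilon_j\ \ge\ \sum_{l\ne j}y_l^2 . \label{tradeoff}
\end{equation}
This holds for every destination when $d=2$, and for $j=D$ in every
dimension. In every dimension, a single switchboard with universal clones
meets the demand and has protocols whose errors equal the right-hand side,
for all $N+1$ destinations.}

Here and below $l$ runs over the receivers only. The optimal switchboard is
made by randomizing the basis of
\begin{equation}
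\ket\Gamma=t\ket{\Gamma_0}+\sum_l y_l\ket{\Gamma_l}, \label{gamma}
\end{equation}
whose orthonormal components are
\begin{align}
\ket{\Gamma_0}&=\frac1{\sqrt d}\sum_b\ket b_A\ket{b\cdots b},\nonumber\\
\ket{\Gamma_l}&=\frac1{\sqrt{d(d-1)}}\sum_{i\ne b}
\ket i_A\ket i_l\ket{b\cdots b}.
\end{align}
The string $b\cdots b$ fills all remaining receivers and one qudit of Dick.
The GHZ component $\ket{\Gamma_0}$ can be routed anywhere. The component
$\ket{\Gamma_l}$ improves clone $l$ to first order in $y_l$, and harms the
routing to other destinations only to second order.

The second result concerns optimal symmetric clones, for which
$f_l=(N+d-1)/(Nd)$ \cite{werner}. We allow $k$ of the receivers,
$0\le k<N$, to sit in Dick's laboratory and act jointly with him. Let $m$ be
the number of receivers outside it, not counting the destination.

\emph{(ii) The telecloning state of Ref.~\cite{telecloning}, with its
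ancillas held by Dick, can be routed with error
\begin{equation}
\epsilon=\frac{(d-1)\,m}{N\big(\sqrt{N+d-1}+\sqrt k\,\big)^2}.
\label{pooled}
\end{equation}
If $d=2$, or if the destination is in Dick's laboratory, no switchboard with
optimal symmetric clones does better.}

For qubits and fully separated parties, the best entanglement fidelity at a
chosen receiver is therefore
\begin{equation}
1-\epsilon=\frac{N^2+1}{N(N+1)} . \label{qubit}
\end{equation}
In the four-qubit switchboard, classical messages raise the average fidelity
from $5/6$ to $8/9$ and no further. As $N$ grows, the fidelity of a clone
falls to $2/3$, while that of the routed state tends to one.

For qudits and fully separated parties we can use (ii) twice, with $k=0$ and
with the destination moved into Dick's laboratory. The least error at a
chosen receiver then satisfies
\begin{equation}
\frac{(d-1)(N-1)}{N(\sqrt{N+d-1}+1)^2}\le\epsilon\le
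\frac{(d-1)(N-1)}{N(N+d-1)} . \label{qudit}
\end{equation}
The ratio of these bounds tends to one when either $N$ or $d$ grows.

For the third result we allow transmissions of quantum systems between any
two parties. The destination is a receiver. A schedule is called fixed if
the choice of who sends to whom does not depend on measurement outcomes.

\emph{(iii) For $d\ne3$ the telecloning state can be routed perfectly by a
fixed schedule of $\lfloor N/2\rfloor$ transmissions of one qudit each. For
every $d$, the least error of a fixed schedule of $q<\lfloor N/2\rfloor$
transmissions lies between $E_q/4$ and $E_q$, where
\begin{equation}
E_q=\frac{(d-1)(N-1-2q)}{N(N+d-1)}>0 . \label{Eq}
\end{equation}
For qubits, even an adaptive finite protocol that routes perfectly makes at
least $\lfloor N/2\rfloor$ transmissions in some run. The lower bounds hold
whatever the size of the transmitted systems.}

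Thus the single qubit sent in Ref.~\cite{switch} cannot be saved, whereas
for large $N$ half of the $N-1$ transmissions can.

We begin the proofs with the construction in (i). Since
$\Omega_l\ket{\Gamma_{l'}}=0$ for any other receiver $l'$, the state
(\ref{gamma}) has
\begin{equation}
f_l=\frac1d\big(t+\sqrt{d-1}\,y_l\big)^2\ge g_l . \label{fgamma}
\end{equation}
To route it to $j$, the other $N$ parties measure in the Fourier basis
$d^{-1/2}\sum_b\omega^{nb}\ket b$, where $\omega=e^{2\pi i/d}$. If their
outcomes $n$ add up to $\kappa$ modulo $d$, the destination applies
$\ket b\mapsto\omega^{\kappa b}\ket b$. In $\ket{\Gamma_l}$ with $l\ne j$
the symbols of $A$ and $j$ differ, so these components contribute nothing to
the amplitude of $\ket\Omega$. For each string of outcomes that amplitude is
\begin{equation}
d^{-N/2}\Big(t+y_j\,\frac{d\,\delta_{\kappa0}-1}{\sqrt{d-1}}\Big),
\end{equation}
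with $y_D=0$. Over the $d^N$ strings, the fraction has mean zero and mean
square one. Hence
\begin{equation}
1-\epsilon_j=t^2+y_j^2, \label{fourier}
\end{equation}
which is equality in (\ref{tradeoff}). The same calculation shows that any
normalized real combination of $\ket{\Gamma_0}$ and $\ket{\Gamma_j}$ is
routed perfectly.

To make the clones universal, put $V_U=\bar U\otimes U^{\otimes N}$ and
average over the unitary group,
\begin{equation}
\rho=\int dU\;V_U\big(\tr_D\ket\Gamma\bra\Gamma\big)V_U^\dagger .
\label{twirl}
\end{equation}
This preserves every $f_l$ and leaves $A$ maximally mixed. Let
$\ket\Psi=\sum_n\sqrt\rho\,\ket n\otimes\ket n_D$, where $n$ runs over the
computational basis of $A$ and the receivers. This state is invariant under
$V_U\otimes\bar V_U$. Alice can therefore implement the switchboard by
teleporting her input through $A$, because the unitary by-product of her
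Bell measurement can be undone locally.

By Carath\'eodory's theorem, the integral (\ref{twirl}) equals a finite
average over unitaries $U_u$ with probabilities $p_u$. Purifications differ
by an isometry, so Dick can locally turn $\ket\Psi$ into
$\sum_u\sqrt{p_u}\,V_{U_u}\ket\Gamma\ket u$. He measures $u$ and announces
it. The receivers apply $U_u^\dagger$, everyone runs the Fourier protocol,
and the destination applies $U_u$. Since $\bar U_u\otimes U_u$ fixes
$\ket\Omega$, Eq.~(\ref{fourier}) still holds.

We next prove the bound (\ref{tradeoff}), for the larger class of separable
operations. After refining its outcomes $r$, such an operation has Kraus
operators
\begin{equation}
M_r=\bra{\chi_r}\otimes B_r,\qquad \sum_rM_r^\dagger M_r=\openone .
\label{kraus}
\end{equation}
Here $\ket{\chi_r}$ is an unnormalized product vector of all parties other
than $j$, and $B_r$ maps the system of $j$ to the output. Then
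$1-\epsilon_j=\bra\Psi W\ket\Psi$, where
\begin{equation}
W=\sum_rM_r^\dagger\ket\Omega\bra\Omega M_r,\qquad 0\le W\le\openone .
\end{equation}

The idea is to compare $W$ and the $\Omega_l$ with projectors on
$\mathbb R^{N+1}$. Let $e_0,\dots,e_N$ be its standard basis and put
\begin{equation}
v_l=\frac{e_0+\sqrt{d-1}\,e_l}{\sqrt d}.
\end{equation}
These unit vectors have mutual overlaps $1/d$, so their Gram matrix is the
one used for cloning in Ref.~\cite{kay}. Let $\Pi$ project onto $e_0$ if
$j=D$, and onto the span of $e_0$ and $e_j$ otherwise.

Take any vectors $\ket{\psi_l}$ in the range of $\Omega_l$, with norms
$a_l$. Put $\ket\psi=\sum_l\ket{\psi_l}$ and $v=\sum_la_lv_l$. We claim
that, if $j=D$ or $d=2$,
\begin{equation}
\langle\psi|\psi\rangle\le|v|^2,\qquad
\bra\psi W\ket\psi\le|\Pi v|^2 . \label{key}
\end{equation}
The first inequality follows from $\|\Omega_l\Omega_{l'}\|=1/d$ for
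$l\ne l'$.

For the second, identify a vector of two qudits with its $d\times d$ matrix
of coefficients $K$. Its norm is the Hilbert--Schmidt norm $\|K\|_2$, and
its overlap with $\ket\Omega$ is $\tr K/\sqrt d$. Set
$\ket{\psi'}=\sum_{l\ne j}\ket{\psi_l}$ and $a=\sum_{l\ne j}a_l$. For
$l\ne j$, projecting qudit $l$ of $\ket{\psi_l}$ onto a vector leaves $A$ in
a pure state. The matrix of $M_r\ket{\psi_l}$ thus has rank at most one, and
its trace norm equals its Hilbert--Schmidt norm. The squares of these norms
sum over $r$ to $a_l^2$. The triangle and Minkowski inequalities now give
\begin{equation}
\sum_r\big\|M_r\ket{\psi'}\big\|_1^2\le a^2 . \label{rankone}
\end{equation}
If $j=D$, then $\ket{\psi'}=\ket\psi$, and $|\tr K|\le\|K\|_1$ yields
$\bra\psi W\ket\psi\le a^2/d=|\Pi v|^2$.

Now let $d=2$ and let $j$ be a receiver. Drop the vanishing $M_r$ and
rescale the factors of the others so that $\tr B_r^\dagger B_r=2$. Then
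$|\det B_r|\le1$. A partial trace of (\ref{kraus}) over qubit $j$ gives
$\sum_r\ket{\chi_r}\bra{\chi_r}=\openone$. Let $K_r$ be the matrix of
$\langle\chi_r|\psi\rangle$. Every $2\times2$ matrix satisfies
\begin{equation}
\|K\|_1^2=\|K\|_2^2+2|\det K| . \label{det}
\end{equation}
Both $\sum_r\|B_rK_r\|_2^2$ and $\sum_r\|K_r\|_2^2$ equal
$\langle\psi|\psi\rangle$. Therefore
\begin{equation}
2\bra\psi W\ket\psi\le\sum_r\|B_rK_r\|_1^2\le\sum_r\|K_r\|_1^2 .
\label{passive}
\end{equation}

Write $K_r=c_r\openone+R_r$, where the two terms come from $\ket{\psi_j}$
and $\ket{\psi'}$. We have
\begin{gather}
\sum_r|c_r|^2=\frac{a_j^2}2,\qquad\sum_r\|R_r\|_1^2\le a^2,\nonumber\\
\sum_r|\tr R_r|^2=2\big\|\Omega_j\ket{\psi'}\big\|^2\le\frac{a^2}2 .
\label{sums}
\end{gather}
The second relation is (\ref{rankone}) for the Kraus operators
$\bra{\chi_r}\otimes\openone$. The third uses $\|\Omega_j\Omega_l\|=1/2$.
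Insert the expansions
\begin{align}
\det K_r&=c_r^2+c_r\tr R_r+\det R_r,\nonumber\\
\|K_r\|_2^2&=2|c_r|^2+2\,\mathrm{Re}(\bar c_r\tr R_r)+\|R_r\|_2^2
\end{align}
into (\ref{det}) to get
\begin{equation}
\|K_r\|_1^2\le4|c_r|^2+4|c_r||\tr R_r|+\|R_r\|_1^2 .
\end{equation}
With (\ref{passive}), (\ref{sums}) and the Cauchy--Schwarz inequality, this
gives
\begin{equation}
2\bra\psi W\ket\psi\le2a_j^2+2a_ja+a^2=2|\Pi v|^2 ,
\end{equation}
and (\ref{key}) is proved.

A general state is not a sum of vectors $\ket{\psi_l}$. To cover it, fix
$\mu,\lambda_l\ge0$ and let $\gamma_0$ be the largest eigenvalue of
$\mu\Pi+\sum_l\lambda_lv_lv_l^T$. We show that
\begin{equation}
\mu W+\sum_l\lambda_l\Omega_l\le\gamma_0\openone . \label{operator}
\end{equation}
Take $\gamma>\gamma_0$, so that $\gamma>\mu$. The function
$w\mapsto(\gamma-\mu w)^{-1}$ is convex on $[0,1]$, and hence
\begin{equation}
(\gamma-\mu W)^{-1}\le\frac1\gamma+\frac{\mu W}{\gamma(\gamma-\mu)} .
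\end{equation}
With the projector $\Pi$ in place of $W$ this is an equality. Thus
(\ref{key}) implies
\begin{equation}
\bra\psi(\gamma-\mu W)^{-1}\ket\psi\le v^T(\gamma-\mu\Pi)^{-1}v .
\label{resolvent}
\end{equation}

Recall that, for $G>0$, the conditions $TT^\dagger\le G$ and
$T^\dagger G^{-1}T\le\openone$ are equivalent. We apply this to two maps.
The first, $T_0$, is the matrix with columns $\sqrt{\lambda_l}\,v_l$. The
second, $T$, acts on the direct sum of the ranges of the $\Omega_l$ and
sends $(\phi_1,\dots,\phi_N)$ to $\sum_l\sqrt{\lambda_l}\,\ket{\phi_l}$. Our
choice of $\gamma$ gives $T_0T_0^T\le\gamma-\mu\Pi$. So, for
$\ket{\psi_l}=\sqrt{\lambda_l}\,\ket{\phi_l}$, the right-hand side of
(\ref{resolvent}) is at most $\sum_l\|\phi_l\|^2$. This says that
$T^\dagger(\gamma-\mu W)^{-1}T\le\openone$, and therefore
$\sum_l\lambda_l\Omega_l=TT^\dagger\le\gamma-\mu W$. Letting
$\gamma\to\gamma_0$ proves (\ref{operator}).

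Consider now the set of real tuples $(F,f_1,\dots,f_N)$ for which some unit
vector $x$ with nonnegative entries satisfies
\begin{equation}
F\le|\Pi x|^2,\qquad f_l\le(v_l\cdot x)^2\quad\text{for all }l .
\label{region}
\end{equation}
This set is closed, and lowering a coordinate never leaves it. It is also
convex, because the right-hand sides are concave functions of the
probability vector $(x_0^2,\dots,x_N^2)$. Any point outside it is therefore
separated from it by a functional $\mu F+\sum_l\lambda_lf_l$ with
nonnegative coefficients. The maximum of this functional on the set is
$\gamma_0$, since a symmetric matrix with nonnegative entries has a
nonnegative leading eigenvector. By (\ref{operator}), the point
$(1-\epsilon_j,f_1,\dots,f_N)$ of any switchboard and protocol lies in the
set.

Let $x$ be a vector for that point. If $f_l\ge g_l$, then (\ref{region})
gives $x_l\ge y_l(x_0)$. Hence $s=x_0$ satisfies (\ref{feasible}), so $t$
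exists and $x_0\le t$. The functions $y_l(s)$ are nonincreasing, so
$x_l\ge y_l$. Consequently
\begin{equation}
\epsilon_j\ge1-|\Pi x|^2=\sum_{l\ne j}x_l^2\ge\sum_{l\ne j}y_l^2 ,
\end{equation}
which completes the proof of (i).

To obtain (ii), count the $k$ clones in Dick's laboratory as part of his
register. Apply (i) to the other $L=N-k$ receivers, with all $g_l$ equal to
$g=(N+d-1)/(Nd)$. Since $dg>1$, condition (\ref{feasible}) is quadratic in
$s$, and its roots solve
\begin{equation}
t^2+Ly^2=1,\qquad t+\sqrt{d-1}\,y=\sqrt{dg} .
\end{equation}
With $p=\sqrt{N+d-1}$, substitution verifies the solution
\begin{equation}
t=\frac{N+p\sqrt k}{\sqrt N(p+\sqrt k)},\qquad
y=\frac{\sqrt{d-1}}{\sqrt N(p+\sqrt k)} . \label{ty}
\end{equation}
The other root has $-\sqrt k$ in place of $\sqrt k$. Its $y$ is no smaller,
so its $t$ is no larger. The right-hand side of (\ref{tradeoff}) is thus
$my^2$, which is (\ref{pooled}).

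It remains to see that the telecloning state attains this value for every
$k$. Its reduced state on $A$ and $L$ receivers has three properties
\cite{telecloning,werner}. It is invariant under
$\bar U\otimes U^{\otimes L}$, it is supported on the symmetric subspace of
the receivers, and it has $f_l=g$. These properties determine the state.
Indeed, by Pieri's rule $\bar{\mathbb C}^d\otimes\mathrm{Sym}^L(\mathbb C^d)$
is the sum of two inequivalent irreducible representations. One is
$\mathrm{Sym}^{L-1}(\mathbb C^d)$, and the other is the kernel of $\Omega_l$
on this space. An invariant state is a mixture of the two normalized
projectors, and $f_l$ fixes their weights. The state (\ref{twirl}) for $L$
receivers with the parameters (\ref{ty}) has the same three properties, so
the two coincide. Dick's laboratory holds a purification, and the protocol
of (i) applies. For $N=d=2$ the same argument identifies our switchboard
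with that of Ref.~\cite{switch}, up to local isometries and the labelling of
the qubits.

We turn to (iii). After Dick's first step, the parties share $\ket\Gamma$
with $y_l^2=y^2=(d-1)/[N(N+d-1)]$. Arrange the $N-1$ receivers other than
$j$ in pairs, and let one member of each pair send his qudit to the other.
If a receiver is left over, Dick sends him his own qudit of $\ket\Gamma$.
This makes $\lfloor N/2\rfloor$ transmissions. Everyone who holds two qudits
tests whether their symbols agree, by measuring the projector
$\sum_b\ket{bb}\bra{bb}$. At most one test fails, which leaves three cases.

If no test fails, the state is proportional to
$t\ket{\Gamma_0}+y\ket{\Gamma_j}$, and the Fourier protocol routes it
perfectly.

If the test of the leftover receiver $l$ fails, the state is
$\ket{\Gamma_l}$. He measures the difference $i-b$ of his two symbols modulo
$d$. This leaves a GHZ state up to known shifts of $A$ and $l$. He undoes
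his shift, the Fourier protocol is run, and the destination compensates for
the shift of $A$.

If the test of a pair fails, the state is proportional to
\begin{equation}
\sum_{i\ne b}\ket i_A\big(\ket{ib}+\ket{bi}\big)\ket{b\cdots b}.
\label{mismatch}
\end{equation}
Let $S$ be a symmetric unitary matrix with zero diagonal, and put
$\ket S=\sum_{i,b}S_{ib}\ket{ib}$. Projecting the pair onto $\ket S$ turns
(\ref{mismatch}) into a GHZ state with $\bar S$ applied to $A$. The Fourier
protocol, followed by $S$ at the destination, then routes it perfectly.

Such projections can be assembled into a measurement. Replace $S$ by
$PSP^T$, which has the same properties, and average $\ket S\bra S$ over all
signed permutation matrices $P$. The signs remove all cross terms between
different unordered pairs $\{i,b\}$, and the permutations equalize their
weights. The average is therefore proportional to the projector onto the
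span of the vectors $\ket{ib}+\ket{bi}$ with $i\ne b$, as required.

A suitable $S$ exists for every $d\ne3$. For even $d$, take a direct sum of
Pauli matrices $\sigma_x$. For odd $d\ge5$, use $(d-5)/2$ such blocks and
the $5\times5$ circulant with eigenvalues $1,z,\bar z,\bar z,z$, where
$|z|=1$ and $\mathrm{Re}\,z=-1/4$. This circulant is unitary and symmetric,
and its diagonal vanishes because its eigenvalues add up to zero. For $d=3$,
one extra transmission to the pair whose test failed is enough. Dick sends
it his qudit, both differences from his symbol are measured, and a shifted
GHZ state results.

Suppose next that only $q<\lfloor N/2\rfloor$ transmissions are allowed, and
put $m=N-1-2q\ge1$. For $d\ne3$, form $q$ pairs. A failed test again leads
to perfect routing. Otherwise the Fourier protocol loses only the components
$\ket{\Gamma_l}$ of the $m$ unpaired receivers, so the error is
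$my^2=E_q$.

For $d=3$ the same error can be reached without the matrix $S$, provided
that the schedule may be adapted after a failed test; for a fixed schedule
we claim the upper bound $E_q$ only for $d\ne3$. The lower bound holds in
every dimension. A fixed schedule leaves at least $m$ receivers other than
$j$ untouched. Move everyone except $m$ of them into Dick's laboratory. Then
(ii) applies with $k=2q+1<N$, and (\ref{pooled}) exceeds $E_q/4$.

Adaptive qubit protocols need a separate argument. Represent a perfect
protocol as a finite tree. Each step is a transmission or a local
measurement, with all Kraus indices announced and nothing discarded until
the end. At every leaf $A$ is maximally entangled with the output. Averaging
over leaves shows that $A$ is maximally mixed at every node.

Call a receiver other than $j$ idle if he has neither sent nor received a
quantum system, and all his Kraus operators so far have been proportional to
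isometries. We identify his qubit with its image under these isometries. At
each node the state is symmetric in the idle qubits, so they have a common
overlap $f=\langle\Omega_l\rangle$. At the root, $f=(N+1)/(2N)>1/2$.

While $f>1/2$, an idle receiver cannot make a nontrivial measurement.
Suppose that one of his effects were $\alpha+\beta\sigma$, with $\beta\ne0$
and $\sigma$ the Pauli operator along some axis. Since $A$ must stay
maximally mixed, we would have $\langle\sigma^T\otimes\sigma\rangle=0$. But
$\Omega_l\le(\openone+\sigma^T\otimes\sigma)/2$, which would give $f\le1/2$.

A measurement by anyone else preserves $f$ on average, so one of its
outcomes keeps $f>1/2$. Follow such outcomes down the tree. Along this path
receivers cease to be idle only through transmissions, at most two at a
time. None can be idle at the leaf, where he would have $f=1/4$. The path
therefore contains at least $\lceil(N-1)/2\rceil=\lfloor N/2\rfloor$
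transmissions.

The restriction to qubits in (i), for destinations other than Dick, cannot
simply be dropped. For $N=2$ and $d=3$, the telecloning state is
proportional to
$\ket\Omega_{A1}\ket\Omega_{2D}+\ket\Omega_{A2}\ket\Omega_{1D}$. Let
receiver 2 measure in the computational basis and Dick in the Fourier basis.
Every outcome leaves a matrix proportional to
$K=\langle\chi|\phi\rangle\openone+\ket\phi\bra\chi$, with unit vectors
satisfying $|\langle\chi|\phi\rangle|^2=1/3$. The best unitary correction
gives the fidelity $\|K\|_1^2/(3\|K\|_2^2)=(1+\sqrt{11})^2/24$. This exceeds
the value $3/4$ given by (\ref{pooled}). For $d\ge3$, the exact optimum
within the interval (\ref{qudit}) remains open.

Like the four-qubit switchboard, the optimal qubit switchboard for any $N$
is the ground state of a spin model. Give Dick $N-1$ spins. Let $\vec S_1$
be the total spin of Alice and Dick, and $\vec S_2$ that of the receivers.
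For $J>0$, the unique ground state of
\begin{equation}
H=J\,\vec S_1\cdot\vec S_2
\end{equation}
is the singlet of two spins $N/2$. Up to local rotations, this is the known
telecloning state \cite{telecloning,singlet}. Reaching (\ref{qubit}) from it
takes one collective operation in Dick's laboratory, followed by
single-qubit measurements and rotations.

To summarize, we have determined how well any qubit switchboard can route by
classical communication, for any number of receivers and any demand on the
clones. With optimal clones the least error is $(N-1)/[N(N+1)]$, so the
quantum link of the original design can be omitted at small cost when there
are many receivers. Removing the error altogether takes exactly
$\lfloor N/2\rfloor$ transmitted qubits.

\medskip
\noindent\emph{Correction to (iii) for $d=3$.} In the second sentence of
(iii), ``for every $d$'' applies to the lower bound $E_q/4$ only. The upper
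bound $E_q$ is proved, and claimed, only for $d\ne3$. The adaptive $d=3$
protocol mentioned in the proof reaches the error $E_q$ with up to $q+1$
transmissions, the extra one being Dick's qudit sent to the pair whose test
failed.

\end{document}
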